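\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\OO{\mathcal O}\def\WW{\mathcal W}\def\CC{\mathcal C}\def\KK{\mathcal K}
\def\XX{\mathcal X}\def\Bi{\mathcal S}\def\UU{\mathcal U}
\def\n{\mathfrak n}\def\p{\mathfrak p}\def\fl{\mathfrak l}
\def\e{\varepsilon}\def\g{\gamma}\def\G{\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Twisted Periods on $\Gamma_0(N)$ and Bianchi Cusp Forms}
\author{Claude}
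\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Eichler--Shimura theorem, a cusp form on $\Gamma_0(N)$ is determined by its twisted periods of one parity. We refine parity by using a root of unity of order $4$ or $6$ modulo a square-free level $N$. The twisted periods of a single type still determine the form, except possibly in weights $2$ and $4$. There we identify the kernel with a space of Bianchi cusp forms over $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$. For the types preserved by the functional equation, the order $6$ is best possible. We also obtain an integral version and a non-vanishing theorem modulo $p$ for twisted central values.
\end{abstract}

\maketitle

\section{{\bf Introduction and Statement of Main Theorems}}

Let $f(\tau)=\sum_{l\ge1}a_f(l)q^l$, $q=e^{2\pi i\tau}$, be a cusp form of even weight $k$ on $\G_0(N)$, and let $\chi$ be a Dirichlet character. The coefficients of the twisted period polynomial
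$$r_{f_\chi}(X)=\int_0^{i\infty}f_\chi(\tau)(\tau-X)^{k-2}d\tau,\qquad f_\chi=\sum_{l\ge1}\chi(l)a_f(l)q^l,$$
are non-zero multiples of the values of $L(f,\chi,s)=\sum\chi(l)a_f(l)l^{-s}$ at the integers $1\le s\le k-1$. Zagier \cite{Z} assembled the untwisted period polynomials of all eigenforms of level one into a product of two Kronecker series. Choie, Park and Zagier \cite{CPZ} did this for square-free $N$. Blakestad and Choie \cite{BC} introduced twisted Kronecker series to treat the twists by even primitive characters modulo $N$.

To recover modular forms from such identities one has to know that the periods occurring in them determine a cusp form. Since $S_k(\G_0(N))$ has dimension of order at least $kN$, many characters must be used together, and the question is which ones. The Eichler--Shimura theorem gives one answer: it is enough to take the pairs $(\chi,s)$ for which the sign $(-1)^s\chi(-1)$ has a fixed value. In this paper we replace $-1$ by a root of unity of higher order. The obstruction that appears is a space of automorphic forms over an imaginary quadratic field.

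\medskip

Let $m$ be even and $\zeta=e^{2\pi i/m}$. Let $N\ge1$ be square-free, and let $\eta$ be an integer of order $m$ modulo every prime factor of $N$. If $\chi$ is a character, primitive or not, modulo a divisor of $N$, we call the $m$th root of unity
$$\zeta^{\,s-k/2}\,\overline\chi(\eta)$$
the \emph{type} of the pair $(\chi,s)$. For $c^m=1$, let $Z_{k,N}(c)$ be the space of all $f\in S_k(\G_0(N))$ such that
\begin{equation}\label{defZ}
L(f|_kW_Q,\chi,s)=0
\end{equation}
whenever $Q\mid N$, the modulus of $\chi$ divides $N/Q$, and $(\chi,s)$ has type $c$ with $1\le s\le k-1$. Here $W_Q$ is the Atkin--Lehner involution. We make one exception. \emph{When $(k,c)=(2,1)$, we take $N$ to be prime and impose \eqref{defZ} only for non-principal $\chi$.}

For $m=2$ the Eichler--Shimura theorem says that $Z_{k,N}(\pm1)=0$. For $m=4$ or $6$, the ring $\OO=\Z[\zeta]$ is imaginary quadratic, and $\n=(N,\zeta-\eta)$ is an ideal of norm $N$. Let $\Bi_j(\n)$ be the space of Bianchi cusp forms of weight $j$ on $\G_0(\n)\subset SL_2(\OO)$, and let $\Bi_j(\n)^\pm$ be its eigenspaces under $\sm\zeta&0\\0&1\esm$ (see Section 2).

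\begin{theorem}\label{main}
Let $k\ge2$ be even.
\begin{enumerate}
\item Suppose that $m=4$ and $c=\pm1$, or that $m=6$ and $c\neq\pm1$. Put $\e=-c$ if $m=4$, and $\e=c^3$ if $m=6$. Then
$$Z_{k,N}(c)\cong\begin{cases}\Bi_2(\n)^{\e}&\text{if }k=2,\\ 0&\text{if }k\ge4.\end{cases}$$
\item Suppose that $m=6$ and $c=\pm1$. Put $\e=-c$. Then
$$Z_{k,N}(c)\cong\begin{cases}\Bi_3(\n)^{\e}&\text{if }k=2\text{ or }4,\\ 0&\text{if }k\ge6.\end{cases}$$
\item Suppose that $m\ge8$, $c=\pm1$ and $N$ is prime. Then
$$\dim Z_{k,N}(c)>\frac{m-6}{12m}\,(k-1)(N+1)-5.$$
\end{enumerate}
\end{theorem}

Part (3) is a dimension count, and it shows that (2) is the borderline case. For prime $N$ and $k\ge6$, the periods in (2) span the dual of $S_k(\G_0(N))$. Apart from the functional equation they satisfy at most four independent linear relations (Proposition \ref{count}). In weight two one obtains a square matrix.

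\begin{corollary}
Let $N\equiv1\pmod 6$ be prime and $m=6$. Let $f_1,\dots,f_g$ be the newforms of weight $2$ on $\G_0(N)$. There are exactly $g$ pairs $\chi_j,\overline\chi_j$ of non-real characters modulo $N$ with $\chi_j(\eta)=1$, and
$$\operatorname{corank}\ \bigl(L(f_i,\chi_j,1)\bigr)_{1\le i,j\le g}=\dim\Bi_3(\n)^-.$$
\end{corollary}

The obstruction in Theorem \ref{main} does occur. There is a non-zero form in $S_2(\G_0(73))$ whose central value vanishes for all $24$ even characters with $\chi(9)\ne1$. It corresponds to the Bianchi newform of level of norm $73$ over $\Q(\sqrt{-3})$ (Example \ref{ex}).

\medskip

The comparison also holds with integral coefficients, where it detects the torsion homology of Bianchi groups. Its kernel does not respect the classical Hecke operators, and this leads to a non-vanishing theorem for eigenforms. For prime $N$, put
$$\mathcal L(f,\chi)=\mathfrak g(\overline\chi)\,L(f,\chi,1),$$
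where $\mathfrak g$ is the Gauss sum and $\chi$ is primitive of conductor $1$ or $N$.

\begin{theorem}\label{integral}
Let $N\equiv1\pmod4$ be prime and $m=4$.
\begin{enumerate}
\item Let $H=H_1(X_0(N),\Z[\frac16])^+$. For $a\in(\Z/N\Z)^\times$, let $\xi(a)\in H$ be the projection of the closed path from $a/N$ to $\infty$. For $c=\pm1$, let $H_c$ be the submodule generated by the elements $\xi(a)+c\,\xi(\eta a)$. Then
$$\G_0(\n)^{\rm ab}\otimes\Z[\tfrac16]\ \cong\ H/H_{1}\ \oplus\ H/H_{-1}.$$
\item Let $f$ be a newform of weight $2$ on $\G_0(N)$. Let $\p$ be a place of $\overline\Q$ above a prime $p\nmid6(N-1)$, such that $a_f(r)\not\equiv1+r\pmod\p$ for some prime $r\ne N$. Choose $\Omega$ so that the numbers $\mathcal L(f,\chi)/\Omega$, for $\chi$ even, are algebraic and $\p$-integral, and one of them is a unit. Then for each $c=\pm1$ there is a character $\chi$ with $\chi(\eta)=c$ such that $\mathcal L(f,\chi)/\Omega$ is a unit at $\p$.
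\end{enumerate}
\end{theorem}

For $N=1$, Fukuhara \cite{Fu} found a basis of periods lying in one class modulo $4$. Wang \cite{W} proved far more general independence results in that level by means of Chebyshev systems, and we use his argument in one step. His bounds in higher level involve the genus of the modular curve. Merel \cite{Me} and Dickson and Neururer \cite{DN} proved determination theorems for new forms using the twists of conductor dividing the level. Fukuhara and Yang \cite{FY} and Ni and Xue \cite{NX} studied twisted periods of forms of level one.

Part (1) of Theorem \ref{main} rests on a fact visible in the presentations used by Elstrodt, Grunewald and Mennicke \cite{EGM} and by Cremona \cite{Cr}: the Manin relations over $\Z[\zeta]$ are those over $\Z$ together with one relation coming from the units. Part (2) needs a new presentation, for cohomology with coefficients in Hermitian forms (Proposition \ref{tess}). The idea of attaching classes with such coefficients to totally geodesic surfaces comes from the bending construction of Johnson and Millson \cite{JM}. We have not found the connection with vanishing of classical twisted $L$-values in the literature.

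\medskip

Section 2 collects notation and the facts on Bianchi groups that we quote. In Section 3 we express the type of a twisted period as an eigenvalue. Section 4 states two results comparing period polynomials with the cohomology of Bianchi groups. These results and the theorems are proved in Section 5.

\section{{\bf Preliminary}}

\subsection{{\bf Notations}}
\begin{itemize}
\item $S=\sm0&-1\\1&0\esm$, $T=\sm1&1\\0&1\esm$, $U=\sm1&-1\\1&0\esm$, $J=\sm\zeta&0\\0&1\esm$, $\iota=J^{m/2}=\sm-1&0\\0&1\esm$
\item $(f|_k\g)(\tau)=(\det\g)^{k/2}(c\tau+d)^{-k}f(\g\tau)$ for $\g=\sm a&b\\c&d\esm$
\item $w=k-2$
\item $V$ : the homogeneous polynomials of degree $w$ in $\C[X,Y]$, on which $\g$ acts by $X\mapsto aX+cY$, $Y\mapsto bX+dY$, followed by multiplication by $(\det\g)^{-w/2}$
\item $P=\PP^1(\Z/N\Z)$; $R[P]$ : the formal sums $\sum_{p\in P}x_p[p]$ with $x_p\in R$
\end{itemize}
For $m=4$ or $6$ we also use the following.
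\begin{itemize}
\item $K=\Q(\zeta)$, $\Lambda=PGL_2(\OO)$; $\Lambda$ acts on $P$ through $\OO/\n=\Z/N\Z$
\item $B$ : the stabilizer of $\infty$ in $\Lambda$; $\UU\cong\OO$ : its group of translations
\item $M(\e)$ : the $\Lambda$-module $M$ if $\e=1$, and its twist by $\det^{m/2}$ if $\e=-1$
\end{itemize}
The character $\det^{m/2}$ of $\Lambda$ sends $J$ to $-1$ and has kernel $PSL_2(\OO)$.

\subsection{The two tessellations}\label{tessel}
Hyperbolic $3$-space has a $\Lambda$-invariant tessellation by regular ideal octahedra if $m=4$, and by regular ideal tetrahedra if $m=6$ (see \cite{Cr}). Its set of ideal vertices is $\PP^1(K)$. The group $\Lambda$ is transitive on vertices, on oriented edges and on faces. The triangle $(0,\infty,1)$ is a face, and the oriented edge $(0,\infty)$ has stabilizer $\langle J\rangle$. For $m=6$ the tetrahedra are the translates of $(\infty,0,1,\zeta)$.

\subsection{Bianchi cusp forms}
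Put $E_{a,b}=\Sym^a\C^2\otimes\overline{\Sym^b\C^2}$. For a congruence subgroup $\G$ of $SL_2(K)$, let $H^1_!(\G,\cdot)$ be the subspace of $H^1(\G,\cdot)$ of classes that restrict to zero on the stabilizer of every cusp.

\begin{thm}[Harder \cite{Ha}, Borel--Wallach \cite{BW}; see also \cite{Sen}]\label{harder}
If $a\ne b$, then $H^1_!(\G,E_{a,b})=0$. If $a=b$, this space is isomorphic to the space of Bianchi cusp forms of weight $a+2$ on $\G$.
\end{thm}

Accordingly we put $\Bi_j(\n)=H^1_!(\G_0(\n),E_{j-2,j-2})$. The matrix $J$ normalizes $\G_0(\n)$ and acts on the coefficients. It induces an involution of $\Bi_j(\n)$, whose eigenspaces are $\Bi_j(\n)^\pm$.

\section{{\bf Period polynomials}}

\subsection{Period polynomials on $\G_0(N)$}
For a $PSL_2(\Z)$-module $M$, put
$$\WW(M)=\{x\in M:(1+S)x=(1+U+U^2)x=0\},\qquad \CC(M)=(1-S)M^T.$$
A \emph{symbol} with values in $M$ is a function $\Phi\{r,r'\}$ of two cusps such that $\Phi\{r,r'\}+\Phi\{r',r''\}=\Phi\{r,r''\}$. Matrices act on symbols by $(\g\Phi)\{r,r'\}=\g\,\Phi\{\g^{-1}r,\g^{-1}r'\}$. By Manin \cite{Ma}, the map $\Phi\mapsto\Phi\{0,\infty\}$ identifies the $PSL_2(\Z)$-invariant symbols on $\PP^1(\Q)$ with $\WW(M)$. An invariant symbol gives a cocycle $\g\mapsto\Phi\{\infty,\g\infty\}$, and this is a coboundary exactly when $\Phi\{0,\infty\}\in\CC(M)$.

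Now take $M=V\otimes\C[P]$ and write $\WW=\WW(M)$, $\CC=\CC(M)$. Let $f\in S_k(\G_0(N))$. The form $h(\tau)=f(\tau/N)$ is invariant under the stabilizer of $0\in P$. So we may put $h_p=h|_k\g^{-1}$ for any $\g\in SL_2(\Z)$ with $\g0=p$. The form $\sum_ph_p(\tau)(\tau X+Y)^wd\tau\otimes[p]$ is $SL_2(\Z)$-equivariant, and therefore
$$x_f=\sum_{p\in P}\int_0^{i\infty}h_p(\tau)(\tau X+Y)^w\,d\tau\otimes[p]$$
belongs to $\WW$. The involution $\iota$ preserves $\WW$ and $\CC$. A superscript $\delta=\pm1$ denotes its eigenspaces and the projections onto them.

\begin{thm}[Eichler--Shimura; see {\cite[Theorem 2.1]{PP}}]\label{ES}
For $\delta=\pm1$, the map $f\mapsto x_f^\delta$ is injective on $S_k(\G_0(N))$. If $\XX^\delta$ is its image, then $\WW^\delta=\XX^\delta\oplus\CC^\delta$.
\end{thm}

\subsection{Types as eigenvalues}
For any even $m$, let $J$ act on $V$ as above and on $P$ by $p\mapsto\eta p$. For $m=4,6$ this is the action of $J\in\Lambda$. Let $M_c$ be the $c$-eigenspace of $J$, and let $x_c$ be the component of $x$ in it. Since $SJS^{-1}=J^{-1}$ on $M$, we have
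\begin{equation}\label{fe}
x_c=0\iff x_{1/c}=0\qquad(x\in\WW).
\end{equation}

\begin{prop}\label{dict}
The equations \eqref{defZ} hold for all $Q$ and all $(\chi,s)$ of type $c$ if and only if $(x_f)_c=0$.
\end{prop}

\begin{proof}
Write $N=QN'$. For $a\in\Z/N'\Z$, let $(Q,a)\in P$ be the point equal to $\infty$ modulo $Q$ and to $a$ modulo $N'$. Every point of $P$ arises in this way exactly once. If $\g0=(Q,0)$, then $\sm1&0\\0&N\esm\g^{-1}\sm1&0\\0&N'\esm^{-1}$ is an Atkin--Lehner matrix $W_Q$. Hence
$$h_{(Q,a)}(\tau)=Q^{k/2}\,(f|_kW_Q)\Bigl(\frac{\tau-a}{N'}\Bigr).$$

For $D\mid N'$ and $\chi$ modulo $D$, put $[Q,\chi]=\sum_a\chi(a)[(Q,a)]$, the sum being over $a\equiv0\pmod{N'/D}$. These vectors form a basis of $\C[P]$. The vector
\begin{equation}\label{basis}
X^{s-1}Y^{k-1-s}\otimes[Q,\chi]
\end{equation}
is an eigenvector of $J$, and its eigenvalue is the type of $(\chi,s)$.

Write $f|_kW_Q=\sum b(l)q^l$. The coefficient of \eqref{basis} in $x_f$ is a non-zero multiple of the value at $s$ of
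$$\sum_{l\ge1}b(l)G(l)l^{-s},\qquad G(l)=\sum_a\overline\chi(a)e^{-2\pi ial/N'}.$$
Let $\chi$ be induced by the primitive character $\chi'$ modulo $D'$. As $D$ is square-free, $G(l)$ is a non-zero constant times
$$\chi'(l)\prod_{r\mid D/D'}\bigl(r\,\mathbf 1_{r\mid l}-1\bigr),$$
where $r$ runs over primes. Fix $Q$, $s$ and $\chi'$, and let $D$ vary with $D'\mid D\mid N'$. The type does not change, and the functions $G(l)$ span the same space as the functions $\chi(l)$. The proposition follows.
\end{proof}

For prime $N$ the basis of $\C[P]$ consists of $[0]$, $[\infty]$ and $[\chi]=\sum_a\chi(a)[a]$ for $\chi$ modulo $N$. We have $S[\chi]=\chi(-1)[\overline\chi]$. If also $k=2$, the computation above and the relation $Sx_f=-x_f$ give
\begin{equation}\label{wt2}
\frac{2\pi}{iN}\,x_f=L(f,1)\bigl([0]-[\infty]\bigr)+\frac1{N-1}\sum_{\chi\text{ non-principal}}\chi(-1)\,\mathcal L(f,\chi)\,[\chi].
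\end{equation}

The relation $Sx_f=-x_f$ is the functional equation. So, up to the functional equation, the number of periods of type $c=\pm1$ is
$$n_c=\dim\{y\in M_c:Sy=-y\}.$$

\begin{prop}\label{count}
If $N$ is prime and $c=\pm1$, then
$$\dim S_k(\G_0(N))-n_c\ \ge\ \frac{m-6}{12m}(k-1)(N+1)-\frac{25}6.$$
\end{prop}

\begin{proof}
For each $s$ there are $(N-1)/m$ characters modulo $N$ such that $(\chi,s)$ has type $c$. Each of $[0]$ and $[\infty]$ contributes to $M_c$ for at most $(k-1)/m+1$ values of $s$. Thus $\dim M_c\le(k-1)(N+1)/m+2$. The matrix $S$ permutes the lines spanned by the vectors \eqref{basis} and fixes at most two of them. Hence $n_c\le(k-1)(N+1)/(2m)+2$.

The curve $X_0(N)$ has two cusps and at most two elliptic points of each order. So the dimension formula gives
$$\dim S_k(\G_0(N))\ge\frac{(k-1)(N+1)}{12}-\frac12-\frac23-1.$$
Subtracting the two estimates gives the result.
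\end{proof}

\section{{\bf Period polynomials and Bianchi groups}}

From now on $m=4$ or $6$. We consider a $\Lambda$-module $A$, with subgroups $A_\Sigma$ indexed by the non-empty sets $\Sigma$ of cusps, an element $a_0\in A$ and a polynomial $\Psi$. There are two cases.
\begin{enumerate}[(I)]
\item $m=4$ or $6$. Here $A=A_\Sigma=\Z$ with trivial action, $a_0=1$, and $\Psi(J)=J-1$.
\item $m=6$. Here $A$ is the group of Hermitian forms
\begin{equation}\label{herm}
a(z_1,z_2)=\alpha|z_1|^2+\beta z_1\overline z_2+\overline\beta\,\overline z_1z_2+\alpha'|z_2|^2
\end{equation}
with $\alpha,\alpha'\in\Z$ and $\beta\in\frac1{\sqrt{-3}}\OO$, and $(\g a)(v)=a(\g^{-1}v)$. The subgroup $A_\Sigma$ consists of the forms vanishing on every line in $\Sigma\subset\PP^1(K)$. Finally,
$$a_0=\frac{z_1\overline z_2-\overline z_1z_2}{\sqrt{-3}},\qquad\Psi(J)=J^2-J+1.$$
\end{enumerate}
In both cases $a_0$ is fixed by $PSL_2(\Z)$ and generates $A_{0,1,\infty}$. Moreover $A_{0,\infty}$ is the free module of rank one over $\Z[J]/(\Psi(J))$ generated by $a_0$. In case (II) this holds because $A_{0,\infty}$ is given by $\alpha=\alpha'=0$, and $J$ multiplies $\beta$ by $\zeta^{-1}$.

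For a $\Lambda$-module $M$, put
$$\KK(M)=\{x\in\WW(M):\Psi(J)x=0\}.$$

\begin{prop}\label{tess}
In both cases, and for every $\Lambda$-module $M$, there is a natural exact sequence
$$\Hom_B(A_\infty,M)\to\KK(M)\to H^1(\Lambda,\Hom(A,M))\to H^1(B,\Hom(A_\infty,M)).$$
The first map is $\psi\mapsto(1-S)\psi(a_0)$, and the last is restriction. In case (I), every $x\in\KK(M)$ is the value at $\{0,\infty\}$ of a $\Lambda$-invariant symbol on $\PP^1(K)$.
\end{prop}

The second result uses the ramification of $2$ in $\Q(i)$. Let $\G=PGL_2(\Z)$ and $d=\sm2&0\\0&1\esm$. If $M$ is a $PGL_2(\Z[\frac12])$-module, the Hecke operator on $\G$-invariant symbols is $T_2\Phi=\sum_{g\in\G d\G/\G}g\Phi$. For $x=\Phi\{0,\infty\}$ we write $T_2x=(T_2\Phi)\{0,\infty\}$.

\begin{prop}\label{ihara}
Let $m=4$, and let $M$ be a $\Z[\frac16]$-module with an action of $PGL_2(\OO[\frac12])$. Suppose that $x\in\WW(M)$ and that $J$ fixes both $x$ and $T_2x$. Then the class of $x$ in $H^1(\G,M)$ is the restriction of a class in $H^1(PGL_2(\Z[\frac12]),M)$.
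\end{prop}

\begin{exa}\label{ex}
Let $N=73$, $m=6$, $\eta=9$ and $k=2$. The integer $5$ is a primitive root, and $5^{12}\equiv9$. Define $x=\sum_{a\ne0,\infty}x_a[a]$ by
$$\begin{array}{c|rrrrrrrrrrrr}
j\bmod12&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
x_{5^j}&0&1&2&-3&-2&-1&0&1&2&3&-2&-1
\end{array}$$
Then $Jx=x$ and $Sx=-x$. One checks directly that
$$x_a+x_{(a-1)/a}+x_{1/(1-a)}=0$$
for all $a$, so that $x\in\WW^+$. Since $x\notin\CC$, Theorem \ref{ES} gives a non-zero cusp form $f$ with $x_f^+\equiv x$ modulo $\CC=\C([\infty]-[0])$. By \eqref{wt2}, $L(f,\chi,1)=0$ for every even $\chi$ with $\chi(9)\ne1$.

The relations for $a=3,5,6,7$ show that $x$ is, up to a scalar, the only $J$-invariant element of $\WW$ with $x_0=0$. So Theorem \ref{main} gives $\dim\Bi_2(\n)^+=1$, in agreement with the tables of \cite{Cr}.
\end{exa}

\section{{\bf Proofs}}

\subsection{Proof of Proposition \ref{tess}}
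Let $\mathcal Z$ be the group of families $\Phi_{rr'}\in\Hom(A_{r,r'},M)$, indexed by the oriented edges of the tessellation, such that $\Phi_{r'r}=-\Phi_{rr'}$ and
$$\Phi_{rr'}+\Phi_{r'r''}+\Phi_{r''r}=0\quad\text{on }A_{r,r',r''}$$
for every face $(r,r',r'')$. The group $\Lambda$ acts by $(\g\Phi)_{\g r,\g r'}(\g a)=\g\,\Phi_{rr'}(a)$.

We first show that $\Phi\mapsto x=\Phi_{0\infty}(a_0)$ identifies $\mathcal Z^\Lambda$ with $\KK(M)$. By Section \ref{tessel}, an invariant family on the oriented edges is the same as a $J$-equivariant map $\Phi_{0\infty}:A_{0,\infty}\to M$. This is the same as an element $x$ with $\Psi(J)x=0$. The map $\Phi_{0\infty}+\Phi_{\infty0}$ is $J$-equivariant and sends $a_0$ to $(1+S)x$. So the family is antisymmetric exactly when $(1+S)x=0$. The matrix $U$ permutes $0,\infty,1$ cyclically, and $a_0$ generates $A_{0,1,\infty}$. So the relation on faces is equivalent to $(1+U+U^2)x=0$.

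Next we claim that the sequence
\begin{equation}\label{ses}
0\to\Hom(A,M)\to\prod_{r\in\PP^1(K)}\Hom(A_r,M)\to\mathcal Z\to0
\end{equation}
is exact. Here the first map is restriction, and the second sends $(\psi_r)$ to $(\psi_{r'}-\psi_r)$.

Let $C$ be a cell, by which we mean an edge, a face or a polyhedron. Consider the sequence like \eqref{ses} formed with the vertices, edges and faces of $C$ only. In case (I) it is exact because the closed cell is connected and simply connected.

In case (II), choose a tetrahedron $(r_1,\dots,r_4)$ containing $C$. Evaluation at primitive vectors on the lines $r_j$ is an isomorphism $A\to\Z^4$. Indeed, for the tetrahedron $(\infty,0,1,\zeta)$ it sends the form \eqref{herm} to
$$\bigl(\alpha,\ \alpha',\ \alpha+\alpha'+\operatorname{Tr}\beta,\ \alpha+\alpha'+\operatorname{Tr}(\beta\zeta)\bigr),$$
and $\frac1{\sqrt{-3}}\OO$ is the dual of $\OO=\Z+\Z\zeta$ under the trace. Let $a_1,\dots,a_4$ be the basis of $A$ corresponding to the standard basis of $\Z^4$. For a set $\Sigma$ of vertices of the tetrahedron, $A_\Sigma$ is spanned by the $a_j$ with $r_j\notin\Sigma$. So the sequence for $C$ is a direct sum of four sequences. The $j$th of them is
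$$0\to M\to\{0\text{-cochains}\}\to\{1\text{-cocycles}\}\to0$$
for the simplex spanned by the vertices of $C$ other than $r_j$. This simplex is non-empty, since $C$ has at least two vertices. Hence the sequence for $C$ is exact.

Now fix $\Phi\in\mathcal Z$. For each cell $C$, the families $(\psi_r)_{r\in C}$ that give $\Phi$ on the edges of $C$ form a torsor under $\Hom(A,M)$. Restriction to a smaller cell is a map of torsors, and so is bijective. The open cells partition hyperbolic space, so these torsors form a covering space of it. This covering is trivial because hyperbolic space is simply connected. A section assigns an element $\psi_r^C$ to each cell $C$ and vertex $r$ of $C$. This element does not depend on $C$, since the cells at $r$ tessellate a horosphere, which is connected. Thus the preimages of $\Phi$ in \eqref{ses} are exactly the sections, and these form a torsor under $\Hom(A,M)$. This proves the claim.

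The middle term of \eqref{ses} is coinduced from the $B$-module $\Hom(A_\infty,M)$. The long exact cohomology sequence and Shapiro's lemma give the required sequence. An invariant family $(\psi_r)$ satisfies $\psi_0(a_0)=S\psi_\infty(a_0)$, which gives the formula for the first map. In case (I), the required symbol is $\Phi\{r,r'\}=\psi_{r'}-\psi_r$. \qed

\subsection{{\bf Proof of Theorem \ref{main}}}
Part (3) follows from Propositions \ref{dict} and \ref{count}. For part (1) we use case (I), and for part (2) we use case (II). The proof has five steps. Let $M=V\otimes\C[P]$, $\delta=c^{m/2}$ and $\KK=\KK(M(\e))$.

\medskip
\noindent{\bf Step 1: (reduction to cohomology)}
We have $M_c\subset M^\delta$, and we claim that
\begin{equation}\label{Kdesc}
\KK=\{x\in\WW^\delta:x_c=0\}.
\end{equation}
If $m=4$, then $M^\delta=M_c\oplus M_\e$. If $m=6$ and $c\ne\pm1$, then $M^\delta=M_c\oplus M_{1/c}\oplus M_\e$, and \eqref{fe} applies. In both situations the right side of \eqref{Kdesc} is defined in $\WW$ by $Jx=\e x$. If $m=6$ and $c=\pm1$, it is defined by $(J^2+cJ+1)x=0$, which is the equation $\Psi(\e J)x=0$. This proves \eqref{Kdesc}.

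Let $\KK_0\subset\KK$ be the image of the first map in Proposition \ref{tess}. As $T$ fixes $a_0$, we have $\KK_0\subset\CC^\delta$. Suppose that $(k,c)\ne(2,1)$. By Theorem \ref{ES} and Proposition \ref{dict}, the map $f\mapsto x_f^\delta$ gives
\begin{equation}\label{inj}
Z_{k,N}(c)\ \cong\ \KK\cap\XX^\delta\ \hookrightarrow\ \KK/\KK_0.
\end{equation}

Put $E=\Hom(A,V)$, which is a representation of $GL_2(K)$. For a congruence subgroup $\G$ of $SL_2(K)$ and a cusp $r$, let $\G_r$ be the group of unipotent elements of $\G$ fixing $r$. Define
$$H_*(\G)=\ker\Bigl(H^1(\G,E)\to\prod_rH^1\bigl(\G_r,\Hom(A_r,V)\bigr)\Bigr).$$
These spaces contain $H^1_!(\G,E)$. They are preserved by restriction, by corestriction and by conjugation under $GL_2(K)$. Restriction to a subgroup of finite index is injective in characteristic zero. So Proposition \ref{tess} and Shapiro's lemma give
\begin{equation}\label{quot}
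\KK/\KK_0\ \cong\ H_*(\G_0(\n))^\e,
\end{equation}
where the right side is the $\e$-eigenspace of $J$.

\medskip
\noindent{\bf Step 2: (coboundaries)}
We show that
\begin{equation}\label{iso}
Z_{k,N}(c)\cong\KK/\KK_0
\end{equation}
if $k=2$, and also in case (II) if $3\nmid w$. By \eqref{inj} and Theorem \ref{ES}, when $(k,c)\neq(2,1)$ it suffices to prove that $\KK_0=\CC^\delta$.

The matrix $T$ is unipotent on $V$ and has finite order on $\C[P]$. Hence $M^T=X^w\otimes\C[P]^T$. As $N$ is square-free, the $T$-orbits on $P$ are indexed by the divisors $Q$ of $N$, and each is stable under $B$. So $\UU$ acts trivially on $M^T$, and $J$ acts on it by $\zeta^{w/2}$. In particular $\CC^\delta=0$ unless $\delta=(-1)^{w/2}$, and we may assume this equality.

Suppose that $k=2$ and $c\ne1$. Then $\delta=1$, so we are in case (I) with $\e=1$. Now $M^B=M^T$, and therefore $\KK_0=\CC$.

Suppose that we are in case (II) and $3\nmid w$. In $M(\e)$ the matrix $J$ acts on $M^T$ by $-c\,\zeta^{w/2}$. This number is not real and has cube $-1$, so it equals $\zeta$ or $\zeta^{-1}$. The coordinates $\overline\beta$ and $\beta$ on $A_\infty$ are invariant under $\UU$, and $J$ multiplies them by $\zeta$ and $\zeta^{-1}$. Hence, for $y\in M^T$, one of the maps
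$$a\mapsto\frac{\overline\beta(a)}{\overline\beta(a_0)}\,y,\qquad a\mapsto\frac{\beta(a)}{\beta(a_0)}\,y$$
lies in $\Hom_B(A_\infty,M(\e))$. It sends $a_0$ to $y$. So again $\KK_0=\CC$.

Finally let $(k,c)=(2,1)$, with $N$ prime. Then $\CC=\C([\infty]-[0])\subset M_1$, so $\KK\cap\CC=0$ and $\KK_0=0$. By \eqref{wt2}, $f$ lies in $Z_{2,N}(1)$ exactly when $x_f^+\in\KK+\CC$. Theorem \ref{ES} gives $Z_{2,N}(1)\cong(\KK+\CC)/\CC\cong\KK$. This completes the proof of \eqref{iso}.

\medskip
\noindent{\bf Step 3: (level one)}
We show that $Z_{k,1}(\pm1)=0$ when $m=6$ and $6\mid k$. The argument is a special case of the method of \cite{W}.

Let $f\ne0$ lie in this space. Taking real and imaginary parts of the Fourier coefficients, we may assume that they are real. Then $L(f,s)=0$ for all critical $s$ in one of the classes $0$, $3$ modulo $6$. Put $n=\lfloor k/12\rfloor$. By the valence formula, $f(iy)$ has at most $n-1$ zeros with $y>1$. We have
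$$\frac{\Gamma(s)}{(2\pi)^s}L(f,s)=\int_0^\infty f(ie^u)\,e^{ku/2}\bigl(e^{(s-k/2)u}+(-1)^{k/2}e^{(k/2-s)u}\bigr)\,du.$$
If $12\mid k$, each of the two classes contains $n$ integers with $0<s\le k/2$. Otherwise each contains $n$ integers with $0<s<k/2$. So $f(ie^u)e^{ku/2}$ is orthogonal on $(0,\infty)$ either to $n$ functions $\cosh\lambda u$ with distinct $\lambda\ge0$, or to $n$ functions $\sinh\lambda u$ with distinct $\lambda>0$.

A non-zero real combination of $j+1$ of these functions is even or odd, and is a sum of at most $2j+2$ real exponentials. It therefore has at most $j$ positive zeros, counted with multiplicity. Suppose that $f(ie^u)$ changes sign at exactly $j\le n-1$ positive points. Choose such a combination vanishing at these points. It changes sign at each of them and has no other positive zero. Its integral against $f(ie^u)e^{ku/2}$ is then non-zero, which is a contradiction.

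\medskip
\noindent{\bf Step 4: (Eisenstein classes)}
We show that
\begin{equation}\label{noeis}
H_*(\G_0(\n))=H^1_!(\G_0(\n),E).
\end{equation}
In case (I) this holds by definition, so assume that we are in case (II).

Identify $\Hom(A,\C)$ with $\C^2\otimes\overline{\C^2}$, with basis $e_i\overline e_j$, so that $v\overline v$ is evaluation at $v$. The kernel of $E\to\Hom(A_\infty,V)$ is $V\otimes e_1\overline e_1$. Let $L\subset K$ be a lattice, acting by translations. The spaces $H^0(L,V)$ and $H^2(L,V)$ have dimension one, so $H^1(L,V)$ has dimension two. It contains the classes of the closed equivariant forms $(zX+Y)^wdz$ and $X^wd\overline z$ on $\C$. Under the invariant pairing on $V$, each has square zero and their cup product is non-zero. So they form a basis. The second class becomes zero in $H^1(L,E)$, because
$$X^w\otimes e_1\overline e_1\,d\overline z=d\bigl(X^w\otimes e_1(\overline z\,\overline e_1+\overline e_2)\bigr)$$
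and the function on the right is equivariant. Hence every class in any $H_*(\G)$ restricts at $\infty$ to a multiple of the class of
$$\omega=(zX+Y)^w\otimes e_1\overline e_1\,dz.$$
If that class is zero, then \eqref{noeis} follows by conjugation. Assume that it is not.

Let $\theta\in H_*(\G)$ and $v\in K^2\setminus\{0\}$. Choose $g\in SL_2(K)$ with first column $v$. Define $\varphi_\theta(v)$ by requiring that $g^{-1}\theta$ restrict at $\infty$ to $\varphi_\theta(v)[\omega]$. This does not depend on $g$, because translations fix $\omega$. The function $\varphi_\theta$ is $\G$-invariant, and it vanishes exactly when $\theta\in H^1_!(\G,E)$. Corestriction replaces $\varphi_\theta$ by the sum of its translates over cosets. The matrix $\sm\lambda&0\\0&\lambda^{-1}\esm$ multiplies $\omega$ by $\lambda^{1-k}\overline\lambda$, so that
\begin{equation}\label{hom}
\varphi_\theta(\lambda v)=\nu(\lambda)\varphi_\theta(v),\qquad\nu(\lambda)=\lambda^{k-1}/\,\overline\lambda.
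\end{equation}

Suppose that some $\theta\in H_*(\G_0(\n))$ has $\varphi_\theta\ne0$. We show that the level can be lowered. Write $\n=\pi\n'$, where $\pi$ is a prime element of norm $\ell$. Since $\n$ is square-free, the value of $\varphi_\theta$ at a primitive vector $(v_1,v_2)\in\OO^2$ depends only on the ideal $(v_2)+\n$. Choose $\mathfrak a\mid\n'$ such that the values $b_1$ and $b_0$ belonging to $\pi\mathfrak a$ and $\mathfrak a$ are not both zero.

The group $\G_0(\n)$ has index $\ell+1$ in each of the groups
$$\G_0(\n')\qquad\text{and}\qquad\sm\pi&0\\0&1\esm^{-1}\G_0(\n')\sm\pi&0\\0&1\esm.$$
We evaluate the two corestrictions at a primitive vector with $(v_2)+\n=\pi\mathfrak a$. For the first group, the translates of this vector run once through the $\ell+1$ lines modulo $\pi$, and the value is $b_1+\ell b_0$. For the second group, the translates are primitive in $\OO\oplus\pi\OO$ and run once through the lines of that lattice modulo $\pi$. Of these translates, $\ell$ are primitive in $\OO^2$ with second coordinate divisible by $\pi$. The remaining one is $\pi$ times a primitive vector whose second coordinate is prime to $\pi$. So the value is $\ell b_1+\nu(\pi)b_0$.

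The prime $\ell$ splits in $K$. Hence $\nu(\pi)$ is not integral, and in particular $\nu(\pi)\ne\ell^2$. So one of the two values is non-zero. After a conjugation if necessary, we obtain a class in $H_*(\G_0(\n'))$ that does not lie in $H^1_!$.

By induction there is a class $\theta\in H_*(SL_2(\OO))$ with $\varphi_\theta\ne0$. The function $\varphi_\theta$ is constant on primitive vectors, so \eqref{hom} gives $\zeta^k=\nu(\zeta)=1$. Thus $6\mid k$, and $3\nmid w$. Apply \eqref{quot} and \eqref{iso} with $N=1$ and both signs. They give
$$H_*(SL_2(\OO))\cong Z_{k,1}(1)\oplus Z_{k,1}(-1),$$
which is zero by Step 3. This contradiction proves \eqref{noeis}.

\medskip
\noindent{\bf Step 5: (cuspidal classes)}
By \eqref{quot} and \eqref{noeis},
$$\KK/\KK_0\cong H^1_!(\G_0(\n),E)^\e.$$

In case (I) we have $E\cong E_{w,0}$ as a representation of $SL_2(K)$. By Theorem \ref{harder}, $\KK/\KK_0$ is $\Bi_2(\n)^\e$ if $k=2$, and is zero otherwise.

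In case (II) we have $E=E_{1,1}$ if $k=2$, and $E\cong E_{w+1,1}\oplus E_{w-1,1}$ if $k\ge4$. For $k=4$ the second summand is $E_{1,1}$ even as a representation of $GL_2(K)$, because $V=\Sym^2\otimes\det^{-1}$. By Theorem \ref{harder}, $\KK/\KK_0$ is $\Bi_3(\n)^\e$ if $k=2$ or $4$, and is zero otherwise.

The vanishing statements now follow from \eqref{inj}, and the isomorphisms from \eqref{iso}. \qed

\begin{rmk}
For $k=2$ the isomorphism in part (1) is explicit. Up to an element of $\CC$, the vector $x_f^\delta$ is the value at $\{0,\infty\}$ of the modular symbol of the corresponding Bianchi form.
\end{rmk}

\subsection{Proof of the Corollary}
The characters with $\chi(\eta)=1$ are even and form a cyclic group of order $(N-1)/6$. The number of pairs of non-real characters in this group is $(N-13)/12$ if $N\equiv1\pmod{12}$, and $(N-7)/12$ if $N\equiv7\pmod{12}$. In both cases this is the genus of $X_0(N)$.

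By \eqref{wt2} and the relation $Sx_f=-x_f$, we have $\mathcal L(f,\overline\chi)=-\mathcal L(f,\chi)$ for every $f\in S_2(\G_0(N))$ and every even non-principal $\chi$. So a real character imposes no condition, and two conjugate characters impose the same one. The kernel of the matrix is therefore $Z_{2,N}(1)$, and Theorem \ref{main}(2) applies. \qed

\subsection{Proof of Proposition \ref{ihara}}
Let $\Phi$ be the symbol on $\PP^1(\Q)$ with $\Phi\{0,\infty\}=x$. It is $\G$-invariant, since $\iota=J^2$ fixes $x$. By Proposition \ref{tess} it extends to a $\Lambda$-invariant symbol $\widetilde\Phi$ on $\PP^1(K)$. Then $\Phi'=d\widetilde\Phi$ extends $d\Phi$. We construct a second extension of $d\Phi$.

The group $\G$ permutes the three cosets in $\G d\G/\G$ as it permutes $\PP^1(\F_2)$. The cosets $d\G$ and $d^{-1}\G$ correspond to $0$ and $\infty$. Hence
$$d\Phi\otimes[0]+d^{-1}\Phi\otimes[\infty]+(T_2\Phi-d\Phi-d^{-1}\Phi)\otimes[1]$$
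is a $\G$-invariant symbol with values in $M\otimes\Z[\PP^1(\F_2)]$. Let $\fl=(1+i)$. This module is a $\Lambda$-module through $\OO/\fl=\F_2$, and $J$ acts trivially on $\PP^1(\F_2)$. As $J$ commutes with $d$, our hypothesis shows that $J$ fixes the value of this symbol at $\{0,\infty\}$. So this symbol also extends to a $\Lambda$-invariant symbol on $\PP^1(K)$. Let $\Phi''$ be the coefficient of $[0]$ in the extension. Then
$$\Phi''\{0,\infty\}=dx=\Phi'\{0,\infty\}.$$

Let $\Lambda_0$ and $\Lambda^0$ be the subgroups of $\Lambda$ in which the lower left and the upper right entry, respectively, lie in $\fl$. Their intersection $\Lambda(\fl)$ is normal in $\Lambda$, with quotient $S_3$. With $\rho=\sm1+i&0\\0&1\esm$, put
$$G_0=\rho\Lambda(\fl)\rho^{-1},\qquad G_1=\rho\Lambda\rho^{-1},\qquad G_2=\rho^2\Lambda\rho^{-2}=d\Lambda d^{-1}.$$
The symbol $\Phi''$ is invariant under $\Lambda^0=\rho\Lambda_0\rho^{-1}$. The symbol $\Phi'$ is invariant under $G_2$, and $G_1\cap G_2=\rho\Lambda^0\rho^{-1}$. Both symbols are invariant under $G_0$.

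The group $\Lambda(\fl)$ is generated by its stabilizers of $0$ and $\infty$. To see this, let $(a,b)$ be the first column of one of its elements, so that $a\notin\fl$ and $b\in\fl$. Every complex number outside $\OO\setminus\fl$ is at distance less than $1$ from $\fl$. If $b\ne0$, then neither $a/b$ nor $b/a$ lies in $\OO\setminus\fl$. So an elementary matrix in $\Lambda(\fl)$ decreases $|a|^2+|b|^2$, and after finitely many steps $b=0$. As $\rho$ fixes $0$ and $\infty$, the group $G_0$ is also generated by its stabilizers of these two cusps.

The symbol $\Phi'-\Phi''$ vanishes at $\{0,\infty\}$, so its cocycle vanishes on both stabilizers. Therefore $\Phi'$ and $\Phi''$ define the same class $\theta\in H^1(G_0,M)$. This class is fixed by $\rho\Lambda_0\rho^{-1}$ and by $\rho\Lambda^0\rho^{-1}$, and these two groups generate $G_1$. Since $6$ is invertible on $M$, the class $\theta$ extends to $G_1$. The extension agrees with the class of $\Phi'$ on $G_1\cap G_2$, because restriction from this group to $G_0$ is injective.

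We finish as in the usual proof of Ihara's lemma. The groups $G_1$ and $G_2$ are the stabilizers of adjacent vertices of the tree of $PGL_2(K_\fl)$. So $G=G_1*_{G_1\cap G_2}G_2$ is the subgroup of $PGL_2(\OO[\frac12])$ on which the determinant has even valuation at $\fl$ (see \cite[II.1.4]{Se}). By the Mayer--Vietoris sequence, there is a class in $H^1(G,M)$ whose restriction to $d\Lambda d^{-1}$ is the class of $d\widetilde\Phi$. Since $2$ has valuation $2$ at $\fl$, the group $G$ contains $PGL_2(\Z[\frac12])$, and in particular $d$. Inner automorphisms act trivially on cohomology. So the same class restricts on $\Lambda$ to the class of $\widetilde\Phi$, and on $\G$ to the class of $\Phi$. \qed

\subsection{{\bf Proof of Theorem \ref{integral}}}
(1) Let $R$ be a $\Z[\frac16]$-module and $M=R[P]$. By \cite{Ma}, $\WW(M)$ is the group of homomorphisms from $H_1(X_0(N),\text{cusps};\Z)$ to $R$. The coefficient $x_a$ is the value on the path from $-a/N$ to $\infty$. The homomorphisms that kill the absolute homology form $\CC(M)=R([\infty]-[0])$. Hence, with $\e=-c$,
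$$\Hom(H/H_c,R)=\{x\in\WW(M):x_0=0,\ Jx=\e x\}.$$
Apply Proposition \ref{tess} to $M(\e)$ in case (I). The image of the first map is $\CC(M)$ if $\e=1$. If $\e=-1$ it is zero, and the condition $x_0=0$ is automatic. Thus
$$\Hom(H/H_c,R)\cong\ker\bigl(H^1(\Lambda,M(\e))\to H^1(B,M(\e))\bigr).$$

The group $\UU$ has two orbits on $P$, so $H^1(\UU,M)=\Hom(\OO,R)\oplus\Hom(\n,R)$. The element $\iota=J^2$ acts on this group by $-1$, for either twist. Hence $H^1(B,M(\e))=0$. Summing over $c$ and using Shapiro's lemma, we obtain
$$\Hom(H/H_1\oplus H/H_{-1},R)\cong H^1(PSL_2(\OO),M)\cong\Hom(\G_0(\n),R).$$
These isomorphisms are natural in $R$, and (1) follows.

\medskip
(2) Let $\F=\overline\F_p$ be the residue field of $\p$. Since $p\nmid N-1$, formula \eqref{wt2} shows that $2\pi x_f^+/(iN\Omega)$ is $\p$-integral and has non-zero reduction $x\in\WW(\F[P])^+$. This reduction satisfies $T_rx=a_f(r)x$ for every prime $r\ne N$.

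Suppose that $\mathcal L(f,\chi)/\Omega\equiv0\pmod\p$ for all $\chi$ with $\chi(\eta)=c$. Then $Jx=-cx$ by \eqref{wt2}. Consider the character of $PGL_2(\OO[\frac12])$ which takes the value $(-c)^j$ on matrices of determinant $i^j(1+i)^l$. Let $M$ be the twist of $\F[P]$ by this character. In $M$ we have $Jx=x$ and $T_2x=\pm a_f(2)x$, so Proposition \ref{ihara} applies. The character is trivial on $SL_2(\Z[\frac12])$. Hence the class of $x$ in $H^1(SL_2(\Z),\F[P])$ extends to $SL_2(\Z[\frac12])$.

By Shapiro's lemma, the extended class is a homomorphism $\phi:\G'\to\F$, where $\G'$ is the subgroup of $SL_2(\Z[\frac12])$ that is upper triangular modulo $N$. The group $\G'$ is finitely generated, so the image of $\phi$ is a finite $p$-group. By Mennicke's theorem \cite{Men}, every subgroup of finite index in $SL_2(\Z[\frac12])$ is a congruence subgroup. So $\phi$ factors through $I\times SL_2(\Z/N_1\Z)$. Here $N_1$ is prime to $2N$, and $I$ is the subgroup of some $SL_2(\Z/N^j\Z)$ that is upper triangular modulo $N$.

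The abelianization of $SL_2(\Z/N_1\Z)$ has order dividing $3$. Since $N\ge5$, the upper and lower unipotent elements of $I$ are commutators with diagonal matrices. They generate the kernel of $I\to(\Z/N\Z)^\times$, so the abelianization of $I$ has order $N-1$. As $p\nmid6(N-1)$, we conclude that $\phi=0$.

Thus $x$ is a non-zero multiple of $[\infty]-[0]$. The corresponding symbol is $\{r,r'\}\mapsto[r']-[r]$, which is invariant under every integral matrix of determinant prime to $N$. So $T_r$ acts on it by $1+r$, and $a_f(r)\equiv1+r\pmod\p$ for all primes $r\ne N$. This contradicts the hypothesis. \qed

\section{{\bf Conclusion}}

The Eichler--Shimura theorem comes from the matrix $\sm-1&0\\0&1\esm$, which normalizes $SL_2(\Z)$. The matrices $\sm\zeta&0\\0&1\esm$ of order $4$ and $6$ do not normalize it, but together with it they generate a Bianchi group. For this reason the twisted periods of one type determine a cusp form exactly when a cohomology group of that Bianchi group vanishes. Proposition \ref{tess} holds for every coefficient module, so it is also available for other levels and for forms with character.

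Two related problems are not settled here. The first is whether the periods $r_{f_\chi}$ for one fixed $\chi$ determine a form of level one in every weight (see \cite{NX}). The second concerns a fixed form twisted by characters of conductor $p^n$, with $n\to\infty$. Separating the restrictions of $\chi$ to the $(p-1)$st roots of unity, modulo a prime, is the central difficulty in Greenberg's $\mu=0$ conjecture and in the analogue of Washington's theorem (see \cite{HY}). Theorem \ref{integral}(2) is a separation statement of this kind. Its proof needs the conductor of the twists to equal the level, and it does not prove either conjecture.

\end{document}
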